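\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sand}{\mathcal{S}}
\DeclareMathOperator{\Emp}{Emp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sandpiles without Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary subgroups of the sandpile group of the $n\times n$ grid and
prove a rigidity theorem: every local limit of their uniform measures is a
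mixture of the self-organized critical state and a state of zero entropy. The
second part is absent exactly when no local conservation law holds on a positive
fraction of the grid. We deduce that (i) the pile reaches the critical state when
sand is added deterministically, at one fixed vertex or at all vertices at once;
(ii) from the identity this happens after any superpolynomial time and at no
polynomial time; and (iii) if grains are dropped according to any probability
distribution whatsoever, every stationary state is locally the critical one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper asks how much of the self-organization of the Abelian Sandpile Model
(ASM) is due to the randomness with which sand is usually added. In the model,
each vertex of an $n\times n$ grid holds some grains. A vertex with four or more
fires, passing one grain in each direction, and grains that cross the boundary
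are lost. Firing goes on until every vertex holds at most three.

Bak, Tang, and Wiesenfeld~\cite{BTW} dropped grains at random vertices and saw
the pile settle into a state with avalanches of all sizes. Dhar~\cite{Dhar}
identified this state as the uniform measure on the recurrent configurations,
which form a finite abelian group $\sand_n$. Athreya and J\'arai~\cite{AJ} showed
that these measures converge to a measure $\nu$ on configurations of the whole
plane, which we call the {\em critical state}. Its mean height is
$17/8$~\cite{KW,PPR}. Its avalanches are almost surely finite~\cite{BR}, and
their sizes have a tail at least as heavy as a power law~\cite{BHJ}.

The uniformity in Dhar's theorem comes from the freedom to drop sand everywhere.
Under a more restricted rule the pile is trapped in a coset of a subgroup
of~$\sand_n$. Wiesenfeld, Theiler, and McNamara~\cite{WTM} added every grain at
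the center, so that the pile runs around a cycle, and they argued from
simulations that this deterministic automaton is still critical. Later numerical
work found that its avalanches at the center are sensitive to
symmetry~\cite{LRW}. Florescu, Morar, Perkinson, Salter, and Xu~\cite{FMPSX}
began from a question of Irena Swanson about another deterministic rule: a button
adds one grain to every vertex, and one asks how many pushes bring the empty grid
to the identity of~$\sand_n$. Exact results on these cycles have concerned their
lengths~\cite{Akyar,DRSV,FMPSX}. We determine what the pile looks like as it goes
around them.

Counting does not answer this question. For even $n$, the bound
in~\cite{FMPSX}, which comes from domino tilings, shows that the cycle of
Swanson's button has length at most $|\sand_n|^{1/8+o(1)}$. Moreover, the
identity with its well-known patterns lies on that cycle, and some rules never
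make the pile critical (Example~\ref{ex:frozen}).

Our results concern the frequencies with which finite patterns occur in the grid
as $n\to\infty$. Theorem~\ref{thm:main} treats all subgroups at once. For any
sequence of subgroups $H_n\le\sand_n$, every local limit of the uniform measure
on $H_n$ has the form
\[
p\,\nu+(1-p)\,\mu_0,\qquad\text{where $\mu_0$ has zero entropy.}
\]
So the critical state is the only source of positive entropy that a subgroup can
have. The theorem also gives an algebraic condition that is necessary and
sufficient for $p=1$, and when it holds, all cosets of $H_n$ are critical too.

Theorem~\ref{thm:drive} verifies the condition for the two rules above, and for
any pattern of polynomially many grains on a bounded number of rows. It also
finds the time needed. For instance, let $c_t$ be the pile after $t$ pushes of
Swanson's button, starting with no sand.
\begin{itemize}
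\item If $T_n$ grows faster than every power of $n$, then for all but $o(T_n)$ of
the times $t\le T_n$, each pattern occurs in $c_t$ with asymptotically its
frequency under~$\nu$. In particular the mean height is $17/8+o(1)$.
\item If $t$ is bounded by a fixed power of $n$, then every local limit of $c_t$
has zero entropy, and so differs from~$\nu$.
\end{itemize}
Corollary~\ref{cor:universal} extends the first conclusion to the stationary
states of every random rule that drops independent, identically distributed
grains. These results identify the state that the pile reaches. They do not give
the avalanche exponents of that state, nor the exact number Swanson asked for.

Here is the idea of the proofs. The toppling invariants of Dhar, Ruelle, Sen, and
Verma~\cite{DRSV} turn a recurrent configuration into a function
$\theta\colon\Z^2\to\R/\Z$ that is harmonic modulo~$1$. Such functions form a
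compact group, the {\em harmonic model}, which Schmidt and Verbitskiy~\cite{SV}
showed to be a factor of the infinite sandpile with the same entropy. Seen from a
random vertex, a subgroup of $\sand_n$ becomes a random closed subgroup of the
harmonic model. If this is the whole group, then the sandpile has maximal
entropy, and a concentration inequality for spanning trees forces it to be~$\nu$.
If not, then $\theta$ satisfies a linear relation on a set of vertices that may
be sparse and irregular. The main new step, Proposition~\ref{prop:zero}, shows
that any such relation destroys all of the entropy. It rests on a unique
continuation argument along diagonals, starting from an observation of Buhovsky,
Logunov, Malinnikova, and Sodin~\cite{BLMS}.

\medskip
\centerline{\sc outline}
\smallskip

\noindent\ref{sec:sandpiles} {\bf Sandpiles.} Background, toppling invariants,
and local limits.

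\noindent\ref{sec:trees} {\bf Entropy and trees.} Equidistribution of the
invariants implies criticality.

\noindent\ref{sec:subgroups} {\bf Subgroups of the sandpile group.} Conservation
laws imply zero entropy. See Theorem~\ref{thm:main}.

\noindent\ref{sec:orbit} {\bf The orbit of the all-ones configuration.} This and
other driving rules. See Theorem~\ref{thm:drive}.

\noindent\ref{sec:conclusion} {\bf Conclusion.} Open problems.

\section{Sandpiles}\label{sec:sandpiles}

\subsection{Basics}
Let $\sigma_1,\sigma_2$ be the coordinate shifts on functions on $\Z^2$, so that
$(\sigma_1f)(a,b)=f(a+1,b)$, and write $(\sigma^zf)(w)=f(w+z)$. Put
\[
\nabla_i=\sigma_i-1,\qquad
\Delta=4-\sigma_1-\sigma_1^{-1}-\sigma_2-\sigma_2^{-1}.
\]
For finite $B\subset\Z^2$, let $\partial B$ be the set of outside neighbors of
$B$, and let $\bar B=B\cup\partial B$. Collapsing the complement of $B$ to a sink
gives a sandpile graph whose reduced Laplacian $\Delta_B$ is the restriction of
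$\Delta$ to $B$. Stabilization is denoted $c\mapsto c^\circ$. Let
$V_n=\{1,\dots,n\}^2$. We use the following facts, for which
see~\cite{Dhar,Holroyd}.
\begin{enumerate}
\item[(S1)] Each class of $\Z^B/\Delta_B\Z^B$ contains exactly one recurrent
configuration, and the recurrent configurations form a group isomorphic to this
quotient. Adding sand to one of them and stabilizing gives another. For $B=V_n$
the group is~$\sand_n$.
\item[(S2)] A stable configuration $c$ is recurrent if and only if there is no
nonempty $F\subset B$ such that each $z\in F$ has more than $c(z)$ neighbors
in~$F$.
\item[(S3)] $|\sand_n|=\det\Delta_{V_n}=\exp((h_*+o(1))n^2)$, where
\[
h_*=\int_0^1\!\!\int_0^1\log(4-2\cos2\pi s-2\cos2\pi t)\,ds\,dt>0.
\]
\end{enumerate}
We also need a theorem of Babai and Gorodezky~\cite{BG}.
\begin{enumerate}
\item[(S4)] There is a constant $C$ such that for $n\ge2$, every configuration on
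$V_n$ with at least $n^C$ grains stabilizes to a recurrent one.
\end{enumerate}

Let $\Omega\subset\{0,1,2,3\}^{\Z^2}$ be the compact set of configurations all of
whose finite restrictions are recurrent. For stable $c$ on $V_n$, let $\bar c$ be
its extension to $\Z^2$ by $3$s. By (S2), $\bar c\in\Omega$ when $c\in\sand_n$.
The critical state $\nu$ is the weak limit of the uniform measures on recurrent
configurations of boxes centered at the origin~\cite{AJ}. The entropy of a
shift-invariant probability measure $\mu$ on $\Omega$ is
\[
h(\mu)=\lim_\ell \ell^{-2}H(\eta|_{V_\ell})=\inf_\ell \ell^{-2}H(\eta|_{V_\ell}),
\]
where $\eta$ has law $\mu$ and $H$ is Shannon entropy. It is an affine function
of~$\mu$.

\subsection{Toppling invariants}
Let $R=\Z[\sigma_1^{\pm1},\sigma_2^{\pm1}]$ and $M=R/(\Delta)$. Let $\T=\R/\Z$,
write $\|x\|$ for the distance from $x$ to $\Z$, and put $e(x)=e^{2\pi ix}$. The
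harmonic model is the compact group
\[
X=\{\theta\in\T^{\Z^2}:\Delta\theta=0\}.
\]
Its characters are $\theta\mapsto e((\psi\theta)(0))$ for $\psi\in M$. Its Haar
measure has entropy $h_*$ under the shifts (\cite{LSW}; see also
\cite[\S3]{SV}).

\begin{lemma}\label{lem:algebra}
The ring $M$ is an integral domain. Each nonzero $\psi\in M$ divides, in~$M$, a
nonzero element of $\Z[\sigma_1^{\pm1}]$.
\end{lemma}
\begin{proof}
The polynomial $-\sigma_2\Delta=\sigma_2^2-(4-\sigma_1-\sigma_1^{-1})\sigma_2+1$
is monic over the unique factorization domain $\Z[\sigma_1^{\pm1}]$. A root in
the field of fractions would be a unit $\pm\sigma_1^j$, and no unit is a root. So
$M$ is a domain, free of rank two over $\Z[\sigma_1^{\pm1}]$. The norm of $\psi$
is the required element.
\end{proof}

Throughout, $N=n+1$. For $c\in\Z^{V_n}$, extend $c$ and $\Delta_{V_n}^{-1}c$ to
functions $\tilde c$ and $u_c$ on $\Z^2$ that are odd and $2N$-periodic in each
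coordinate. Then $\Delta u_c=\tilde c$, so
\[
\theta_c:=u_c\bmod 1
\]
lies in $X$. The map $c\mapsto\theta_c$ is additive and is unchanged by firings,
so it gives a homomorphism $\sand_n\to X$. The values of $\theta_c$ are the
toppling invariants of~\cite{DRSV}. The next lemma is a finite-grid form of the
summable kernels of \cite[\S2]{SV}.

\begin{lemma}\label{lem:kernel}
Let $D$ be a product of three operators from $\{\nabla_1,\nabla_2\}$. There is
$K_D\in\ell^1(\Z^2)$ such that $Du_c=K_D*\tilde c$ for all $n$ and all
$c\in\Z^{V_n}$.
\end{lemma}
\begin{proof}
Let $p_t$ be the kernel of $e^{-t\Delta}$ on $\Z^2$. Since $\tilde c$ is a finite
sum of eigenfunctions of $\Delta$ with positive eigenvalues,
$u_c=\int_0^\infty p_t*\tilde c\,dt$. We have $p_t(a,b)=q_t(a)q_t(b)$, where
$q_t$ is the symmetric unimodal law of a continuous-time simple random walk
on~$\Z$. Hence $\|\nabla_ip_t\|_1=2q_t(0)\le C(1+t)^{-1/2}$. Writing
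$p_t=p_{t/3}*p_{t/3}*p_{t/3}$ gives $\|Dp_t\|_1\le C(1+t)^{-3/2}$. Take
$K_D=\int_0^\infty Dp_t\,dt$.
\end{proof}

\subsection{Local limits}
The {\em empirical measure} of a stable configuration $c$ on $V_n$ is
\[
\Emp(c)=n^{-2}\sum_{z\in V_n}\delta_{\sigma^z\bar c}.
\]
Let $c_n$ be random stable configurations on $V_n$. A {\em local limit} of
$(c_n)$ is a subsequential weak limit of $\E\Emp(c_n)$. We call $(c_n)$ {\em
critical} if $\Emp(c_n)(f)\to\nu(f)$ in probability for every function $f$ of
finitely many heights. Thus criticality describes a single typical configuration,
and not only an average.

Suppose $c_n\in\sand_n$, and let $z_n$ be uniform on $V_n$ and independent
of~$c_n$. A {\em joint limit} is a subsequential limit in law of
$(\sigma^{z_n}\bar c_n,\sigma^{z_n}\theta_{c_n})$ in the compact space
$\Omega\times X$. Joint limits are shift-invariant, and every local limit is the
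first marginal of one.

\begin{lemma}\label{lem:admissible}
There is a constant $C_1$ such that every joint limit is concentrated on pairs
$(\eta,\theta)$ with the following properties.
\begin{enumerate}
\item\label{adm1} $\nabla_1^3\theta=K*\eta\bmod1$, where $K=K_{\nabla_1^3}$.
\item\label{adm2} For each $\ell\times\ell$ square $B$ there is
$u\colon\bar B\to\R$ with $u\bmod1=\theta$ on $\bar B$, with $\Delta u=\eta$
on~$B$, and with $|u|\le C_1\ell^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $K$ is summable, $\eta\mapsto K*\eta$ is continuous, and
$K*(\tilde c_n-\bar c_n)(z_n)\to0$ in probability. This gives~(\ref{adm1}).

For a fixed $B$, condition~(\ref{adm2}) is closed. So it suffices to check it for
$(\bar c,\theta_c)$ with $c\in\sand_n$ and $B\subset V_n$. Center the coordinates
at a point of~$B$. By Lemma~\ref{lem:kernel} the third differences of $u_c$ are
bounded by an absolute constant. Newton interpolation therefore gives a quadratic
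polynomial $Q$ with $|u_c(z)-Q(z)|\le C(1+|z|)^3$. Evaluating
$\Delta(u_c-Q)$ at the origin shows that the constant $\Delta Q$ is bounded. Now
expand $Q$ in the basis
\[
1,\quad a,\quad b,\quad ab,\quad a^2-b^2,\quad b^2.
\]
The coefficient of $b^2$ is $-\Delta Q/2$. The other five polynomials are
harmonic and integer-valued. Subtracting a suitable integer combination of them
from $u_c$ gives~$u$.
\end{proof}

Call a pair with these two properties {\em admissible}. A rough knowledge of
$\theta$ nearly determines $\eta$, in the following sense.

\begin{lemma}\label{lem:fiber}
Let $B$ be an $\ell\times\ell$ square with $\ell\ge2$, and let $(\eta,\theta)$ be
admissible. As $(\eta',\theta')$ ranges over the admissible pairs with
$\|\theta-\theta'\|<1/8$ on $\bar B$, the restriction $\eta'|_B$ takes at most
$\exp(C\ell\log\ell)$ values.
\end{lemma}
\begin{proof}
Take $u$ and $u'$ from Lemma~\ref{lem:admissible}(\ref{adm2}), and write
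$u-u'=v+\varepsilon$ with $v$ integer-valued and $|\varepsilon|<1/8$. On $B$, the
function $\Delta\varepsilon=\eta-\eta'-\Delta v$ is an integer of absolute value
less than~$1$, so it vanishes. Thus $\eta-\eta'=\Delta v$ on $B$, and the class
of $\eta'|_B$ modulo $\Delta_B\Z^B$ is determined by $v|_{\partial B}$. There are
at most $(4C_1\ell^3+3)^{4\ell}$ choices for $v|_{\partial B}$. Since $\eta'|_B$
is recurrent, its class determines it by~(S1).
\end{proof}

\section{Entropy and trees}\label{sec:trees}

We need to know that $\nu$ is the only invariant measure on $\Omega$ of
entropy~$h_*$. This question is raised in~\cite{SV}, and its analogue for
spanning forests is a theorem of Burton and Pemantle~\cite{BP} and
Sheffield~\cite{Sheffield}. For us it is an auxiliary step. We derive it from the
local description of $\nu$ in~\cite{AJ} and three known results.

The first is the burning bijection of Majumdar and Dhar~\cite{MD} between
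$\sand_\ell$ and the spanning trees of the sandpile graph on~$V_\ell$. Let $d$ be
the tree distance to the sink. Then the height at $z$ is given by a fixed rule in
terms of the edge from $z$ toward the sink and the differences $d(w)-d(z)$ for
the neighbors $w$ of~$z$. The second is that the uniform spanning tree of this
graph, seen from any point far from the boundary, converges to a random spanning
tree of $\Z^2$ with one end~\cite{Pemantle,BLPS}. The third is the inequality of
Pemantle and Peres \cite[Theorem~1.1]{PP}. If $Y$ is a $1$-Lipschitz function of
the edge indicators of the uniform spanning tree of a graph with $k$ vertices,
then
\begin{equation}\label{eq:PP}
\PP(Y-\E Y\ge x)\le \exp(-x^2/8k).
\end{equation}

Let $f$ be the indicator of a pattern on a finite set $W$, and put
\[
F_\ell(\eta)=\ell^{-2}\sum_{z\,:\,z+W\subset V_\ell}f(\sigma^z\eta).
\]

\begin{prop}\label{prop:max}
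Let $\mu$ be a shift-invariant probability measure on $\Omega$ with
$h(\mu)\ge h_*$. Then $\int|F_\ell-\nu(f)|\,d\mu\to0$ for every such $f$, and so
$\mu=\nu$. Moreover, $h(\nu)=h_*$.
\end{prop}
\begin{proof}
For a set of edges $T$, let $E_r$ be the event that there is a set $U$, with
$\bar W\subset U\subset[-r,r]^2$, on which $T$ induces a tree and which is joined
to its complement by exactly one edge of~$T$. Suppose $T$ is a spanning tree of
the sandpile graph on a box containing $[-r-1,r+1]^2$. On $E_r$, all paths from
$U$ to the sink leave through that one edge. So the heights on $W$ can be read
from the edges meeting $[-r,r]^2$. Let $g_r(T)$ be the resulting value of $f$,
and set $g_r=0$ off~$E_r$.

Fix $\varepsilon>0$. The uniform spanning tree of $\Z^2$ is connected and has one
end, so we can choose $r$ with $\PP(E_r^c)<\varepsilon$ for that tree. Then
$|\E g_r-\nu(f)|\le\varepsilon$.

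Let $c$ be uniform on $\sand_\ell$, and let $T$ be its tree. Let $Y_1$ and $Y_2$
be the sums of $g_r(\sigma^zT)$ and $\mathbf 1_{E_r^c}(\sigma^zT)$ over those $z$
with $z+[-r-1,r+1]^2\subset V_\ell$. Then
\[
|\ell^2F_\ell(c)-Y_1|\le Y_2+O(r\ell),\qquad
\ell^{-2}\E Y_1\to\E g_r,\qquad \ell^{-2}\E Y_2\to\PP(E_r^c).
\]
Both sums have Lipschitz constant $O(r^2)$. By~\eqref{eq:PP} there is $\gamma>0$
such that for large $\ell$, the set
$\mathcal B_\ell=\{c\in\sand_\ell:|F_\ell(c)-\nu(f)|>5\varepsilon\}$ has at most
$e^{-\gamma\ell^2}|\sand_\ell|$ elements. If $\eta$ has law $\mu$, then
\[
h_*\ell^2\le H(\eta|_{V_\ell})\le
\log2+\log|\sand_\ell|-\gamma\ell^2\,\PP(\eta|_{V_\ell}\in\mathcal B_\ell).
\]
By (S3) the last probability tends to zero, which proves the first assertion.

Finally, $\Omega$ has topological entropy $h_*$ by (S3), so it carries an
invariant measure of entropy $h_*$. That measure must be~$\nu$.
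\end{proof}

\begin{cor}\label{cor:haar}\
\begin{enumerate}
\item\label{haar1} If a random admissible pair $(\eta,\theta)$ has a
shift-invariant law and $\theta$ is Haar distributed on $X$, then $\eta$ has
law~$\nu$.
\item\label{haar2} Let $c_n\in\sand_n$ be random. If
$\E\,e((\psi\theta_{c_n})(z_n))\to0$ for every nonzero $\psi\in M$, then $(c_n)$
is critical.
\end{enumerate}
\end{cor}
\begin{proof}
Multiplication by $\nabla_1^3$ is injective on $M$ by Lemma~\ref{lem:algebra}, so
$\nabla_1^3\theta$ is also Haar distributed. By admissibility it is a continuous,
shift-equivariant function of~$\eta$. Hence the law of $\eta$ has entropy at
least $h_*$, and part~(\ref{haar1}) follows from Proposition~\ref{prop:max}.

Under the hypothesis of part~(\ref{haar2}), $\theta$ is Haar distributed in every
joint limit. So $\E\Emp(c_n)\to\nu$. For fixed $\ell$, the numbers
$\Emp(c_n)(f)$ and $\Emp(c_n)(F_\ell)$ differ by $O(1/\ell)+o(1)$. Therefore
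\[
\limsup_n\E\,|\Emp(c_n)(f)-\nu(f)|\le\int|F_\ell-\nu(f)|\,d\nu+O(1/\ell),
\]
and the right side tends to zero with $1/\ell$.
\end{proof}

\section{Subgroups of the sandpile group}\label{sec:subgroups}

\subsection{Harmonic functions with many zeros}
For $\theta\in X$ and finite $B\subset\Z^2$, let $\rk(\theta,B)$ be the dimension
of the $\Q$-span of the values $\theta(z)$, $z\in B$, in the vector space
$\R/\Q$. For a Haar distributed $\theta$, the rank of a square is proportional to
its side. We show that a stationary set of zeros, however sparse, makes it
sublinear.

\begin{lemma}\label{lem:rank}
Let $\theta$ be a random element of $X$ with a shift-invariant law, and suppose
that its zero set $S$ is almost surely nonempty. Then
$\E\rk(\theta,[-m,m]^2)=o(m)$.
\end{lemma}
\begin{proof}
Use the coordinates $p=a+b$ and $q=a-b$. Fix $\ell\ge1$, and let $L_j$ be the set
of vertices with $p=j$ and $|q|\le\ell$. Let $w$ be any harmonic function on
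$\Z^2$ with values in a $\Q$-vector space, and write $w_p(q)=(-1)^bw(a,b)$. The
equation $\Delta w=0$ reads
\begin{equation}\label{eq:diag}
w_{p+1}(q+1)-w_{p+1}(q-1)=4w_p(q)+w_{p-1}(q+1)-w_{p-1}(q-1).
\end{equation}
When the left side involves two points of $L_{p+1}$, the right side involves only
points of $L_p$ and $L_{p-1}$.

Suppose $w$ vanishes on $L_{j-2}\cup L_{j-1}$. By~\eqref{eq:diag}, $w_j$ is
constant on~$L_j$. If this constant is not zero, then induction on $i\ge0$ shows
that $w_{j+i}$ agrees on $L_{j+i}$ with a polynomial in $q$ of degree
exactly~$i$ (cf.~\cite{BLMS}). In that case $w$ has at most $i$ zeros
on~$L_{j+i}$. Call $j$ {\em good} if $|S\cap L_{j+i}|>i$ for some $i\ge0$, and
{\em bad} otherwise. For $w$ vanishing on $S\cup L_{j-2}\cup L_{j-1}$, we have
shown:
\begin{itemize}
\item if $j$ is good, then $w$ vanishes on $L_j$;
\item if $j$ is bad and $w$ vanishes at one point of $L_j$, then $w$ vanishes
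on~$L_j$.
\end{itemize}

The probability that $j$ is bad depends only on $\ell$ and the parity of $j$, and
it tends to zero as $\ell\to\infty$. Indeed, Poincar\'e recurrence in the
direction $(1,1)$ shows that almost surely $S$ meets some full diagonal $p=j+i$
with $i\ge0$. Recurrence in the direction $(1,-1)$ shows that $S$ then meets this
diagonal infinitely often. The same statements hold with $p$ and $q$ exchanged.
Let $\varepsilon_\ell\to0$ bound all four probabilities.

Let $Z$ consist of $L_{-2m}$, $L_{-2m+1}$, one point of each bad $L_j$ with
$|j|\le2m$, and the corresponding points with $p$ and $q$ exchanged. Let $w$ be
the image of $\theta$ in the quotient of $\R/\Q$ by the span of $\theta(Z)$. It
vanishes on $S\cup Z$. By the two statements above, it vanishes on the part of
the cross $\{|p|\le\ell\}\cup\{|q|\le\ell\}$ that lies in the diamond
$\{|p|,|q|\le2m\}$.

It follows that $w$ vanishes on the whole diamond. For if $p,q\ge2$, then
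harmonicity at $(p-1,q-1)$ expresses the value at $(p,q)$ through those at
$(p-1,q-1)$, $(p,q-2)$, $(p-2,q)$, and $(p-2,q-2)$, and we may induct on $p+q$.
The other quadrants are symmetric. The diamond contains $[-m,m]^2$, so
\[
\E\rk(\theta,[-m,m]^2)\le\E|Z|\le4(\ell+1)+2(4m+1)\varepsilon_\ell.
\]
Divide by $m$, let $m\to\infty$, and then let $\ell\to\infty$.
\end{proof}

\subsection{Conservation laws and entropy}

\begin{prop}\label{prop:zero}
Let $(\eta,\theta)$ be a random admissible pair with a shift-invariant law.
Suppose that almost surely there is a nonzero $\psi\in M$ with
$(\psi\theta)(0)=0$. Then the law of $\eta$ has zero entropy.
\end{prop}
\begin{proof}
Let $I_m=\{1,\dots,m\}\times\{0,1\}$. We first show that
\begin{equation}\label{eq:rank}
\rk(\theta,I_m)/m\to0\quad\text{in probability.}
\end{equation}
The countably many invariant events $\{\psi\theta\text{ has a zero}\}$, for
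$\psi\ne0$, cover the probability space up to a null set. So we may condition on
one of them that has positive probability. Lemma~\ref{lem:rank} then applies to
$\psi\theta$. By Lemma~\ref{lem:algebra} there is $\psi'\in M$ such that
$\psi'\psi$ is a nonzero polynomial in $\sigma_1$, of degree $d$ say. Along each
row, the values of $\theta$ in $\R/\Q$ therefore satisfy a linear recurrence of
order $d$ whose inhomogeneous term is $\psi'(\psi\theta)$. Hence
\[
\rk(\theta,I_m)\le2d+\rk(\psi\theta,[-m-C,m+C]^2)
\]
for a constant $C$, which proves~\eqref{eq:rank}.

Fix $\varepsilon>0$, and choose $m$ with
$\PP(\rk(\theta,I_m)>\varepsilon m)<\varepsilon$. When the rank is at most
$\varepsilon m$, the point $\theta|_{I_m}$ satisfies at least
$2m-\varepsilon m$ independent integer linear relations in~$\T$. It thus lies in
a closed subgroup of $\T^{I_m}$ of dimension at most $\varepsilon m$. A torus has
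only countably many closed subgroups. So there is a finite union $Y$ of closed
subgroups, each of dimension at most $\varepsilon m$, with
\[
\PP(\theta|_{I_m}\notin Y)<\varepsilon.
\]
For every $\delta\le1$, we can partition $Y$ into at most
$C_Y\delta^{-\varepsilon m}$ Borel cells of diameter at most $\delta$ in the
supremum metric. We can partition its complement into at most $(2/\delta)^{2m}$
such cells. The cell containing $\theta|_{I_m}$ has entropy at most
\[
\log2+\log(C_Y\delta^{-\varepsilon m})+2\varepsilon m\log(2/\delta)
\le C'+3\varepsilon m\log(1/\delta),
\]
where $C'$ does not depend on~$\delta$.

Let $\ell$ be a large multiple of $m$, and take $\delta=7^{-\ell}/9$. Cut the
double row $\{-2\ell<a\le3\ell\}\times\{0,1\}$ into $5\ell/m$ translates
of~$I_m$. Let $\xi$ be the list of the cells containing the restrictions of
$\theta$ to these translates. By stationarity,
\[
H(\xi)\le15\,\varepsilon\,\ell^2\log7+O(\ell).
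\]
The equation
\[
\theta(a,b+1)=4\theta(a,b)-\theta(a-1,b)-\theta(a+1,b)-\theta(a,b-1)
\]
determines $\theta$ on $\bar V_\ell$ from the double row in $\ell$ steps. Each
step multiplies errors by at most~$7$. So two fields with the same $\xi$ are
within $1/9$ of each other on~$\bar V_\ell$. By Lemma~\ref{lem:fiber},
\[
H(\eta|_{V_\ell})\le H(\xi)+O(\ell\log\ell).
\]
Thus the law of $\eta$ has entropy at most $15\varepsilon\log7$, and
$\varepsilon$ was arbitrary.
\end{proof}

\subsection{The rigidity theorem}
Let $H\le\sand_n$ be a subgroup, and let $\psi\in M$ be nonzero. We say that
$\psi$ is a {\em conservation law for $H$ at $z$} if $(\psi\theta_c)(z)=0$ for
all $c\in H$. Equivalently, the toppling invariant $(\psi\theta_c)(z)$ is
constant on every coset of~$H$.

\begin{thm}\label{thm:main}
For each $n$ let $H_n\le\sand_n$ be any subgroup, and let $c_n$ be uniform
on~$H_n$. Then every local limit of $(c_n)$ has the form
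\[
p\,\nu+(1-p)\,\mu_0,
\]
where $0\le p\le1$ and $\mu_0$ is a shift-invariant probability measure of zero
entropy. Moreover, the following are equivalent:
\begin{enumerate}
\item\label{m1} $(c_n)$ is critical;
\item\label{m2} for each nonzero $\psi\in M$, the number of vertices of $V_n$ at
which $\psi$ is a conservation law for $H_n$ is $o(n^2)$;
\item\label{m3} for every choice of cosets of the $H_n$, uniform elements of
these cosets form a critical sequence.
\end{enumerate}
\end{thm}
\begin{proof}
For $z\in\Z^2$, let
\[
A_{n,z}=\{\psi\in M:(\psi\theta_c)(z)=0\text{ for all }c\in H_n\}.
\]
The map $c\mapsto e((\psi\theta_c)(z))$ is a character of $H_n$, so
\begin{equation}\label{eq:char}
\E\,e((\psi\theta_{c_n})(z))=\mathbf 1\{\psi\in A_{n,z}\}.
\end{equation}
The additive subgroups of $M$ form a closed subset of $\{0,1\}^M$. Given a local
limit $\mu$, pass to a further subsequence along which
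$(\sigma^{z_n}\bar c_n,\sigma^{z_n}\theta_{c_n},A_{n,z_n})$ converges in law to a
triple $(\eta,\theta,A)$. Since $A_{n,z+w}=\sigma^{-w}A_{n,z}$, the law of the
triple is shift-invariant, and $\{A=0\}$ is an invariant event. Multiplying
\eqref{eq:char} by a continuous function of $A_{n,z}$, averaging over $z$, and
taking the limit gives
\[
\E\bigl[e((\psi\theta)(0))\bigm|A\bigr]=\mathbf 1\{\psi\in A\}.
\]
Conditioned on $A=0$, the field $\theta$ is therefore Haar distributed, and
$\eta$ has law $\nu$ by Corollary~\ref{cor:haar}(\ref{haar1}). Conditioned on
$A\ne0$, we have $(\psi\theta)(0)=0$ almost surely for all $\psi\in A$, and the
law of $\eta$ has zero entropy by Proposition~\ref{prop:zero}. This gives the
decomposition, with $p=\PP(A=0)$.
\smallskip

\noindent[{\bf(\ref{m1}) $\Rightarrow$ (\ref{m2})}]: Suppose that along a
subsequence, some nonzero $\psi$ is a conservation law at $\rho n^2$ or more
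vertices, with $\rho>0$. In a limit along this subsequence,
$\PP(\psi\in A)\ge\rho$. Then $h(\mu)=p\,h_*\le(1-\rho)h_*$, so $\mu\ne\nu$.
\smallskip

\noindent[{\bf(\ref{m2}) $\Rightarrow$ (\ref{m3})}]: Replacing $H_n$ by a coset
multiplies the left side of~\eqref{eq:char} by a number of modulus one. So
Corollary~\ref{cor:haar}(\ref{haar2}) applies.
\smallskip

\noindent[{\bf(\ref{m3}) $\Rightarrow$ (\ref{m1})}]: Take the trivial cosets.
\end{proof}

\begin{example}\label{ex:frozen}
Fix an integer $k\ge1$. The constant $\psi=k$ is a conservation law at every
vertex for the subgroup of elements of order dividing~$k$. So all local limits of
these subgroups have zero entropy. The case $k=1$ is the identity configuration.

For another example, let $\tau_n$ put $b$ grains on each vertex $(n,b)$ and $a$
grains on each vertex $(a,n)$, so that the corner receives $2n$. This is one of
the harmonic drives of Lang and Shkolnikov~\cite{LS}. Here
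$u_{\tau_n}(a,b)=ab/N$ on $V_n$, so $\nabla_1^2$ is a conservation law away from
the boundary. Starting at the identity and adding $\tau_n$ repeatedly never makes
the pile critical.
\end{example}

\section{The orbit of the all-ones configuration}\label{sec:orbit}

Write $\vec1$ for the configuration with one grain on each vertex. A {\em regular
drive} is a sequence of configurations $\tau_n$ on $V_n$ of one of two kinds:
\begin{enumerate}
\item[(D1)] $\tau_n=j\cdot\vec1$ for a fixed integer $j\ge1$;
\item[(D2)] $\tau_n$ is nonzero and nonnegative, is supported on a bounded number
of rows, and has at most polynomially many grains.
\end{enumerate}
Swanson's button is of the first kind. One grain at an arbitrary vertex, which
may depend on $n$ and may lie on the boundary, is of the second kind.
Example~\ref{ex:frozen} shows that ``rows'' cannot be replaced by ``rows and
columns.''

\begin{thm}\label{thm:drive}
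Let $(\tau_n)$ be a regular drive.
\begin{enumerate}
\item\label{d1} Suppose $\log T_n/\log n\to\infty$, and let $t_n$ be uniform on
$\{1,\dots,T_n\}$. Then for any stable initial configurations $b_n$, the sequence
$(b_n+t_n\tau_n)^\circ$ is critical.
\item\label{d2} Suppose $0\le t_n\le n^k$ for a fixed $k$, where $t_n$ may be
random, and let $b_n$ be the identity of $\sand_n$. Then every local limit of
$(b_n+t_n\tau_n)^\circ$ has zero entropy.
\end{enumerate}
\end{thm}

\begin{remark}
The all-twos configuration is recurrent~\cite{FMPSX}. Hence
$(t\cdot\vec1)^\circ$ is recurrent for $t\ge2$, and it equals the configuration
reached from the identity in $t$ pushes. So both parts apply to Swanson's button
started with no sand, as claimed in the introduction.
\end{remark}

For the proof we must estimate $\psi u_{\tau_n}$ from above and below, for every
$\psi$. Define the odd analytic function
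$\beta(s)=2\operatorname{arsinh}(\sin(s/2))$. It satisfies
$\cosh\beta(s)=2-\cos s$ and $\beta'(0)=1$, and $\beta(s)\ge s/2$ on $[0,\pi]$.
The substitution
\[
\Phi_\psi(s)=\psi(e^{is},e^{\beta(s)})
\]
sends $\Delta$ to zero, so it is a ring homomorphism from $M$ to analytic
functions. It is injective by Lemma~\ref{lem:algebra}. For nonzero $\psi\in M$,
let $r(\psi)$ be the order of vanishing of $\Phi_\psi$ at $s=0$. Then $r$ is
additive under products, and $r(\nabla_1)=1$.

\begin{lemma}\label{lem:strip}
Let $b_0<b_1$ be integers depending on $n$, with $b_i/N\to\alpha_i$ and
$\alpha_0<\alpha_1$. Let $w_n$ be a function on $\Z\times\{b_0,\dots,b_1\}$ that
is odd and $2N$-periodic in $a$, nonnegative for $1\le a\le n$, and harmonic for
$b_0<b<b_1$. Suppose that
\[
\kappa_n:=\frac2N\sum_{a=1}^n\bigl(w_n(a,b_0)+w_n(a,b_1)\bigr)\sin(\pi a/N)>0.
\]
Let $\psi\in R\setminus(\Delta)$, and let $z$ be uniform on
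$\{1,\dots,n\}\times\{b_0,\dots,b_1\}$. Then the random variables
\[
N^{r(\psi)}\,|(\psi w_n)(z)|/\kappa_n,
\]
which are defined with probability tending to one, are bounded away from $0$ and
$\infty$ in probability.
\end{lemma}
\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Put
$s_k=\pi k/N$ and $\beta_k=\beta(s_k)$, and expand
\[
w_n(a,b)=\sum_{k=1}^nG_k(b)\sin(s_ka),\qquad
G_k(b)=\frac2N\sum_{a=1}^nw_n(a,b)\sin(s_ka).
\]
Since $w_n\ge0$ and $|\sin kx|\le k\sin x$ on $[0,\pi]$, we have
$|G_k(b)|\le k\,G_1(b)$. Harmonicity gives
\[
G_k(b)=A_ke^{-\beta_k(b_1-b)}+B_ke^{-\beta_k(b-b_0)}
\]
for real numbers $A_k$ and $B_k$. The factors $e^{-\beta_k(b_1-b_0)}$ are bounded
away from $1$, and $\kappa_n=G_1(b_0)+G_1(b_1)$. Evaluating at $b_0$ and $b_1$
therefore yields
\[
|A_k|+|B_k|\le Ck\kappa_n,\qquad |A_1|+|B_1|\ge\kappa_n/2.
\]
Pass to a subsequence along which $A_k/\kappa_n\to A_k^*$ and
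$B_k/\kappa_n\to B_k^*$ for every~$k$. Then $(A_1^*,B_1^*)\ne(0,0)$.

Write $\Phi=\Phi_\psi$ and $r=r(\psi)$, so that
$\Phi(s)=\gamma s^r+O(|s|^{r+1})$ on $[-\pi,\pi]$ with $\gamma\ne0$. Since $\psi$
has real coefficients, $\psi(e^{is},e^{-\beta(s)})=\overline{\Phi(-s)}$. Thus,
away from the top and bottom rows,
\[
(\psi w_n)(a,b)=\sum_{k=1}^n\im\Bigl[e^{is_ka}\Bigl(\Phi(s_k)A_ke^{-\beta_k(b_1-b)}
+\overline{\Phi(-s_k)}B_ke^{-\beta_k(b-b_0)}\Bigr)\Bigr].
\]
If $b$ is at least $\varepsilon N$ from $b_0$ and $b_1$, then the $k$-th term
times $N^r/\kappa_n$ is at most $Ck^{r+1}e^{-\varepsilon k}$ in absolute value.
So as a function of $(x,y)=(a/N,b/N)$, the quantity $N^r\psi w_n/\kappa_n$
converges uniformly on compact subsets of $\R\times(\alpha_0,\alpha_1)$ to
\[
g(x,y)=\sum_{k\ge1}(\pi k)^r\im\Bigl[e^{i\pi kx}\Bigl(\gamma A_k^*e^{-\pi k(\alpha_1-y)}
+(-1)^r\bar\gamma B_k^*e^{-\pi k(y-\alpha_0)}\Bigr)\Bigr].
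\]
This function is harmonic. Its first Fourier coefficient in $x$ is a nontrivial
combination of $e^{\pi y}$ and $e^{-\pi y}$, so $g$ is not identically zero. Its
zero set therefore has Lebesgue measure zero, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:size}
For each regular drive there is a constant $C_2$ with the following property. If
$\psi\in R\setminus(\Delta)$ is divisible by $\nabla_1^3$, then
\[
n^{-C_2-r(\psi)}\le|(\psi u_{\tau_n})(z)|\le n^{C_2-r(\psi)}
\]
for all but $o(n^2)$ vertices $z\in V_n$.
\end{prop}
\begin{proof}
In case (D1), apply Lemma~\ref{lem:strip} with $b_0=0$, $b_1=N$, and
\[
w_n(a,b)=j\,a(N-a)/2-u_{\tau_n}(a,b)\qquad(0\le a\le N).
\]
This function is harmonic on $V_n$, vanishes on the left and right sides, and is
nonnegative on the top and bottom. So it is nonnegative, and $\kappa_n$ has
order~$N^2$. Since $\nabla_1^3$ kills the quadratic term,
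$\psi u_{\tau_n}=-\psi w_n$ except within a bounded distance of the boundary.

In case (D2), the rows meeting the support of $\tau_n$ cut the square
$0\le b\le N$ into boundedly many strips. We may again argue along subsequences,
and so assume that the heights of these rows, divided by $N$, converge. The
strips of width $o(N)$ contain $o(n^2)$ vertices. On each other strip, apply
Lemma~\ref{lem:strip} to $w_n=u_{\tau_n}\ge0$. One of the two bounding rows
contains a vertex with $\tau_n\ge1$, and there $u_{\tau_n}\ge1/4$. Hence
$\kappa_n\ge N^{-2}$. Also $u_{\tau_n}\le N^2\max\tau_n$, so $\kappa_n$ is
polynomially bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drive}]
Write $u=u_{\tau_n}$.
\smallskip

\noindent[{\bf Part (\ref{d1})}]: Let $c_n$ be the recurrent configuration
equivalent to $b_n+t_n\tau_n$. By (S4), it equals $(b_n+t_n\tau_n)^\circ$ with
probability tending to one. We have $\theta_{c_n}=\theta_{b_n}+t_nu\bmod1$, and
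summing a geometric series gives
\[
\bigl|\E\,e((\psi\theta_{c_n})(z))\bigr|\le
\min\Bigl(1,\frac1{2T_n\|(\psi u)(z)\|}\Bigr).
\]
By Corollary~\ref{cor:haar}(\ref{haar2}), it suffices to show that
$T_n\|(\psi u)(z_n)\|\to\infty$ in probability for each
$\psi\in R\setminus(\Delta)$.

Suppose not. Then there are $L$ and $\rho>0$ such that, along a subsequence,
$\|\psi u\|\le L/T_n$ on a set $Z_n\subset V_n$ of size at least $\rho n^2$. Let
$J=\lceil2/\rho\rceil$. The translates $Z_n-(i,0)$ for $0\le i<J$ have total size
at least $2n^2$, and they lie in a set of size at most $n(n+J)$. So two of them
share a positive fraction of $n^2$ points. Along a further subsequence, there is
therefore a fixed $j$ with $1\le j<J$ such that
\[
\|(\sigma_1^j-1)\psi u\|\le2L/T_n
\]
on a positive fraction of~$V_n$.

Repeat this step $K$ times, where $K\ge\max(3,C_2+1)$. We obtain a polynomial
$\psi'$, divisible by $\nabla_1^K$, with $\|\psi'u\|\le2^KL/T_n$ on a positive
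fraction of~$V_n$. Since $M$ is a domain, $\psi'\notin(\Delta)$, and
$r(\psi')\ge K$. By Proposition~\ref{prop:size}, at all but $o(n^2)$ vertices we
have $|\psi'u|\le1/n$, and hence
\[
\|\psi'u\|=|\psi'u|\ge n^{-C_2-r(\psi')}.
\]
This is a contradiction, because $T_n$ grows faster than every power of~$n$.
\smallskip

\noindent[{\bf Part (\ref{d2})}]: Now $c_n=(b_n+t_n\tau_n)^\circ$ is recurrent,
and $\theta_{c_n}=t_nu\bmod1$. Take $K\ge3$ with $K>C_2+k$. By
Proposition~\ref{prop:size}, $\|\nabla_1^K\theta_{c_n}\|\le n^{k+C_2-K}$ at all
but $o(n^2)$ vertices. So $(\nabla_1^K\theta)(0)=0$ almost surely in every joint
limit, and Proposition~\ref{prop:zero} applies.
\end{proof}

\begin{cor}\label{cor:universal}
The sequence $(c_n)$ is critical in each of the following cases.
\begin{enumerate}
\item\label{u1} $c_n$ is uniform on a coset of a subgroup of $\sand_n$ containing
the class of $\tau_n$, for a regular drive $(\tau_n)$.
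\item\label{u2} $\pi_n$ is any probability distribution on $V_n$, and the law of
$c_n$ is any stationary distribution of the Markov chain that adds a grain at a
$\pi_n$-distributed vertex and stabilizes.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:drive}(\ref{d1}) with $b_n$ recurrent and $T_n$ a
superpolynomial multiple of the order of~$\tau_n$. It shows that uniform elements
of cosets of the cyclic group $\langle\tau_n\rangle$ are critical. The cosets are
arbitrary, so the convergence is uniform over them, and mixtures of these
measures are critical too. This proves~(\ref{u1}).

In case~(\ref{u2}), the law of $c_n$ is supported on $\sand_n$ by (S4). There the
chain is a random walk on a finite group, so its stationary distributions are
invariant under translation by each possible step. Choose a vertex in the support
of $\pi_n$, and let $\tau_n$ be one grain at that vertex. The law of $c_n$ is
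then a mixture of the kind just considered.
\end{proof}

\begin{example}
The configurations symmetric about both central axes, which are counted by domino
tilings in~\cite{FMPSX}, form a subgroup containing the all-twos configuration.
By Corollary~\ref{cor:universal}, this subgroup is critical. So is the much
smaller cyclic subgroup generated by the all-twos configuration itself.
\end{example}

\begin{remark}
Criticality determines the response of the pile to a test grain. The event that a
grain added at the origin causes exactly $s$ firings depends on finitely many
heights. So for a critical sequence, the fraction of vertices of $c_n$ at which a
grain would cause exactly $s$ firings converges in probability to the
$\nu$-probability of that event. These limiting probabilities sum to one
by~\cite{BR}, and their tail beyond $s$ is at least $s^{-3/8+o(1)}$
by~\cite{BHJ}. In particular, this is the avalanche distribution at almost every
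moment of the cycles of Swanson and of Wiesenfeld, Theiler, and McNamara.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
Several questions remain.
\medskip

\noindent{\bf 1.} Our theorems describe the pile near a typical vertex. They do
not cover the avalanches started at the driving vertex itself, which are the ones
simulated in~\cite{LRW,WTM}. For the centrally driven pile started with no sand,
is the state near the center that of a uniformly random recurrent configuration
with the full symmetry of the square?
\smallskip

\noindent{\bf 2.} Theorem~\ref{thm:main} allows $0<p<1$, but we have no example.
Can a subgroup be critical in one part of the grid and have zero entropy in
another?
\smallskip

\noindent{\bf 3.} Which measures of zero entropy occur? In particular, what are
the local limits after $n^\alpha$ pushes of Swanson's button, as a function
of~$\alpha$?
\smallskip

\noindent{\bf 4.} Lemma~\ref{lem:rank} uses the diagonals of the square lattice,
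and Proposition~\ref{prop:max} uses the connectedness of its uniform spanning
tree. Does Theorem~\ref{thm:main} hold in every dimension?

\end{document}
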